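\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fl}[1]{\lfloor #1/2\rfloor}
\newcommand{\ce}[1]{\lceil #1/2\rceil}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Multivariate Bannai-Ito polynomials and their positive orthogonality measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Bannai-Ito polynomials of Tratnik type are considered in $d$ variables, with all their $d+3$ parameters free. For $d\ge2$, their nondegenerate positive orthogonality measures on $\R^d$ and on $(\ii\R)^d$ are completely classified. There are three families: a continuous measure, measures on a simplex grid, and measures on a pair of simplex grids. The first and the last give multivariate continuous Bannai-Ito and para-Bannai-Ito polynomials. The weights, the norms and the exact ranges of the parameters are found in closed form.
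\end{abstract}

\section*{Introduction}

The Bannai-Ito polynomials are the $q=-1$ case in the classification of orthogonal polynomials with Leonard duality \cite{BI}. They diagonalize a first order shift operator with reflections \cite{TVZ} and describe the recoupling of representations of $\mathfrak{osp}(1|2)$ \cite{GVZ1}. Three kinds of positive orthogonality measures are known for them. The usual truncations give measures on a finite grid. Genest, Vinet and Zhedanov \cite{GVZ2}, building on work of Groenevelt \cite{Gro}, found a continuous measure. A singular truncation gives the para-Bannai-Ito polynomials of Pelletier, Vinet and Zhedanov \cite{PVZ}, whose measure splits over two grids \cite{Para}.

Tratnik \cite{Tra} showed how to couple univariate polynomials into multivariate ones. His construction was $q$-deformed by Gasper and Rahman \cite{GR1,GR2}, and its multispectrality was proved by Geronimo and Iliev \cite{GI,Ili}. Lemay and Vinet \cite{LV} obtained bivariate Bannai-Ito polynomials from it by letting $q\to-1$. They proved orthogonality under one particular truncation, asked which other truncations are possible, and set the singular one aside. De Bie and De Clercq \cite{DD} extended the truncated polynomials to any number of variables. They established their orthogonality on a finite grid and their multispectrality, and identified them with the connection coefficients of the higher rank Bannai-Ito algebra \cite{DGV}. As far as we know, no measure outside this finite family has been given in several variables, and the possible measures have not been classified.

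The purpose of this paper is to classify them. Our main result, Theorem \ref{main}, holds for every $d\ge2$ and for complex parameters, including the values at which the polynomials have poles. It shows that a positive measure which is not concentrated on a hyperplane is a continuous measure on $(\ii\R)^d$, a measure on $\binom{N+d}{d}$ real points, or a measure on $2\binom{N+d}{d}$ real points. In the finite cases the parameters can be arranged into $d+3$ numbers with sum $1-N$. For $N\ge3$, positivity holds precisely when one of these numbers is negative and the others are positive. There is one further region for $N=1$ and one for $N=2$. This answers the question of \cite{LV} on truncations.

The paper is organized as follows. Section 1 collects the univariate facts that we need. The multivariate polynomials and their continuous orthogonality are the subject of section 2. Section 3 gives their difference equations and uses them to extend the orthogonality relation to general parameters. In section 4 we construct the finite measures and prove the classification. Some consequences and open questions appear in the conclusion, and two computations are placed in an appendix.

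%---------------------------------------------------------------
\section{Univariate Bannai-Ito polynomials}

We write $\N=\{0,1,2,\dots\}$ and $(a)_n=a(a+1)\cdots(a+n-1)$. Let $B_n(x;\rho_1,\rho_2,r_1,r_2)$ be the monic Bannai-Ito polynomials of \cite{TVZ,LV}. It is convenient to work with
\[
P_n(y;u,e;v,f)=2^nB_n\big(\tfrac y2-\tfrac14;\ \tfrac{u+e}2-\tfrac14,\ \tfrac{v+f}2-\tfrac14,\ \tfrac{u-e}2+\tfrac14,\ \tfrac{v-f}2+\tfrac14\big).
\]
In this section $E=e+f$. The recurrence relation then reads
\begin{equation}\label{rec}
yP_n=P_{n+1}+b_nP_n+U_nP_{n-1},\qquad b_n=u-a_n\theta_{n+1}-c_n\theta_n,\qquad U_n=\tau_n(e,f)(\theta_n^2-1),
\end{equation}
with $P_{-1}=0$, $P_0=1$, $c_0\theta_0=0$ and
\begin{equation}\label{theta}
\theta_n=\frac{u+(-1)^nv}{E+n-1},\qquad a_{2l}=e+l,\quad a_{2l+1}=E+l,\qquad c_{2l}=l,\quad c_{2l+1}=f+l.
\end{equation}
Here $\tau_n(e,f)=a_{n-1}c_n$, that is, $\tau_{2l}=l(e+f+l-1)$ and $\tau_{2l+1}=(e+l)(f+l)$. Thus $P_n$ is defined when $(E)_n\ne0$. It is a polynomial of total degree $n$ in $(y,u,v)$, and it is multiplied by $(-1)^n$ when all three change sign. Put
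\[
\Pi_n(u,v;e)=\prod_{j=1}^n\big[(u+(-1)^jv)^2-(e+j-1)^2\big],\qquad
\nu_n(e,f)=\frac{\fl n!\,(e)_{\ce n}(f)_{\ce n}}{(e+f+\fl n)_{\ce n}}.
\]
Then
\begin{equation}\label{hn}
\frac{\nu_n(e,f)}{\nu_{n-1}(e,f)}=\frac{\tau_n(e,f)}{E+n-1},\qquad h_n:=U_1\cdots U_n=\frac{\Pi_n(u,v;E)}{(E)_n}\,\nu_n(e,f).
\end{equation}

The continuous weight is built from the kernel
\[
K_e(y,y')=\frac1{\Gamma(e)}\,\Gamma\Big(\frac{e+y-y'}2\Big)\Gamma\Big(\frac{e-y+y'}2\Big)\Gamma\Big(\frac{e+1+y+y'}2\Big)\Gamma\Big(\frac{e+1-y-y'}2\Big).
\]
It is symmetric in $y,y'$, unchanged when both change sign, and positive for $e>0$ and $y,y'\in\ii\R$. The functional equation of $\Gamma$ gives the case $n=1$ of
\begin{equation}\label{shift}
\Pi_n(y,y';e)\,K_e(y,y')=(-4)^n(e)_n\,K_{e+n}((-1)^ny,y'),
\end{equation}
and the general case follows by iteration. Let $d\varrho(y)=\cosh(\pi x)\,dx/4\pi^2$ for $y=\ii x$, $x\in\R$. We shall use the following result \cite[Proposition 3]{GVZ2}: for $e,f>0$ and $u,v\in\ii\R$,
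\begin{equation}\label{OR1}
\int_{\ii\R}P_nP_m\,K_e(u,y)K_f(y,v)\,d\varrho(y)=\delta_{nm}\,h_n\,K_{E}(u,v).
\end{equation}
The parameters of \cite{GVZ2} are $\mathfrak a=\bar{\mathfrak c}=(e+u-1)/2$ and $\mathfrak b=\bar{\mathfrak d}=(f+v-1)/2$. They are taken there with positive real and imaginary parts, and the range above follows by analyticity. By \eqref{hn} and \eqref{shift}, the right side of \eqref{OR1} equals
\begin{equation}\label{OR2}
\delta_{nm}\,(-4)^n\nu_n(e,f)\,K_{E+n}((-1)^nu,v).
\end{equation}

Finally we recall how the truncation conditions are labelled in \cite{LV}. The coefficient $U_{N+1}$ vanishes if $\theta_{N+1}=-\sigma$ with $\sigma=\pm1$. For $N$ even this is of type $i)$. For $N$ odd it is type $ii)$ if $\sigma=1$ and type $iii)$ if $\sigma=-1$. The condition $\tau_{N+1}=0$ gives the remaining cases of type $i)$, where $e$ or $f$ lies in $-\N$, and the singular type $iv)$, where $E\in-\N$.

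%---------------------------------------------------------------
\section{Multivariate Bannai-Ito polynomials}

\subsection{Definition}

Fix $d\ge1$ and complex parameters $u,v,e_0,\dots,e_d$. The variables are $y_1,\dots,y_d$, and $\cP_M$ is the space of polynomials of total degree at most $M$. For $\bn\in\N^d$ we set
\[
y_0=u,\quad y_{d+1}=v,\quad E_k=e_0+\dots+e_k,\quad E=E_d,\quad N_k=n_1+\dots+n_k,\quad |\bn|=N_d .
\]
Empty sums are zero. The symbols $\theta_n$ and $\Pi_n=\Pi_n(u,v;E)$ now refer to this value of $E$.

\begin{definition}
The $d$-variate Bannai-Ito polynomials are
\begin{equation}\label{def}
B_\bn(y)=\prod_{k=1}^dP_{n_k}\big(y_k;\ (-1)^{N_{k-1}}u,\ E_{k-1}+N_{k-1};\ y_{k+1},\ e_k\big).
\end{equation}
\end{definition}

The polynomial $B_\bn$ is defined when $(E_k+N_{k-1})_{n_k}\neq0$ for all $k$. It has total degree $|\bn|$, and its lexicographically leading term is $y_1^{n_1}\cdots y_d^{n_d}$. Hence the $B_\bn$ with $|\bn|\le M$ form a basis of $\cP_M$, related to the monomials by a unitriangular matrix.

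For $d=2$ and $y_k=2z_k$, formula \eqref{def} gives the untruncated polynomials of \cite[Definition 2]{LV}, up to a constant factor. In terms of their parameters, $u=\alpha+\beta$, $v=\delta-\gamma$, $e_0=\beta-\alpha+\frac12$, $e_1=2\epsilon$ and $e_2=\gamma+\delta+\frac12$.

\subsection{Continuous orthogonality relation}

The case $n=m=0$ of \eqref{OR1} is a Chapman-Kolmogorov equation for $K_e$. This way of reading a beta integral is used by Bryc and Weso\l owski \cite{BW,Bry}, and here it suggests the weight.

\begin{proposition}\label{cont}
Let $e_0,\dots,e_d>0$ and $u,v\in\ii\R$. Then
\begin{equation}\label{wc}
d\omega_{\rm c}=\frac1{K_E(u,v)}\prod_{k=0}^dK_{e_k}(y_k,y_{k+1})\prod_{k=1}^dd\varrho(y_k)
\end{equation}
is a probability measure on $(\ii\R)^d$ which is determined by its moments. One has $\int B_\bn B_{\bn'}\,d\omega_{\rm c}=\delta_{\bn\bn'}H_\bn$, where
\begin{equation}\label{H}
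H_\bn=\frac{\Pi_{|\bn|}}{(E)_{|\bn|}}\prod_{k=1}^d\nu_{n_k}(E_{k-1}+N_{k-1},e_k).
\end{equation}
\end{proposition}

\begin{proof}
Write $y_k=\ii x_k$. By Stirling's formula, $K_e(\ii x,\ii x')$ is at most a polynomial times $\exp(-\pi\max(|x|,|x'|))$. Moreover
\[
\sum_{k=0}^d\max(|x_k|,|x_{k+1}|)-\sum_{k=1}^d|x_k|\ \ge\ \max_{1\le k\le d}|x_k| .
\]
The density therefore decays exponentially, so the moments exist and determine the measure.

Following Tratnik, we integrate over $y_1,y_2,\dots$ in turn. By \eqref{OR2}, the first integration gives $\delta_{n_1n_1'}(-4)^{n_1}\nu_{n_1}(e_0,e_1)K_{E_1+n_1}((-1)^{n_1}u,y_2)$. The last factor, multiplied by $K_{e_2}(y_2,y_3)$, is the weight for the second factor of \eqref{def}. After $d$ steps we obtain $\delta_{\bn\bn'}$ times the product in \eqref{H} times $(-4)^{|\bn|}K_{E+|\bn|}((-1)^{|\bn|}u,v)/K_E(u,v)$. Now use \eqref{shift}.
\end{proof}

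%---------------------------------------------------------------
\section{Multispectrality and the moment functional}

\subsection{Difference equations and recurrence relations}

For $\xi\in\{0,\pm1\}$ let $S^0$ be the identity and $S^{\pm}g(y)=g(\pm1-y)$. We write $S_j^\xi$ for these operators acting on $y_j$. Put
\[
\beta^{\pm}(y)=\frac1{1\mp2y},\quad\beta^0(y)=\frac2{4y^2-1},\qquad
A_e^{\xi\xi'}(y,y')=\begin{cases}e-\frac12+2yy',&\xi=\xi'=0,\\ e+1-\xi(y+y'),&\xi=\xi'\ne0,\\ e-\operatorname{sgn}(\xi-\xi')(y-y'),&\xi\ne\xi'.\end{cases}
\]
For $1\le k\le d$ define, with $\xi_0=\xi_{k+1}=0$,
\begin{equation}\label{L}
L_k=-2uy_{k+1}+\sum_{\xi\in\{0,\pm1\}^k}\ \prod_{j=0}^kA_{e_j}^{\xi_j\xi_{j+1}}(y_j,y_{j+1})\prod_{j=1}^k\beta^{\xi_j}(y_j)\ S_1^{\xi_1}\cdots S_k^{\xi_k},
\end{equation}
and let $\lambda_{k,M}=(-1)^M(E_k+M-\frac12)$. The product form of the coefficients is modelled on \cite{GI,Ili}. Operators of this kind are given in \cite{LV} for $d=2$, and in \cite{DD} for the truncated polynomials. We need them for all parameters and give a direct proof of their properties.

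\begin{lemma}\label{tri}
The operator $L_k$ preserves polynomials and depends polynomially on the parameters. If $g$ is a monomial of degree $M$ in $y_1,\dots,y_k$, then $(L_k-\lambda_{k,M})g$ has degree less than $M$ in $y_1,\dots,y_k$ and degree at most one in $y_{k+1}$.
\end{lemma}

\begin{proof}
Consider the row vectors $X^0(y)=(1,0,y)$ and $X^{\pm}(y)=(1,\frac12\mp y,\pm\frac12)$. Then
\[
A_e^{\xi\xi'}(y,y')=X^\xi(y)\,Q_e\,X^{\xi'}(y')^T,\qquad Q_e=\begin{pmatrix}e-\frac12&1&0\\1&0&0\\0&0&2\end{pmatrix}.
\]
Consequently
\[
L_k+2uy_{k+1}=X^0(u)\,Q_{e_0}V_1Q_{e_1}\cdots V_kQ_{e_k}\,X^0(y_{k+1})^T,
\]
where $V_j$ is the matrix $V=\sum_\xi\beta^\xi(X^\xi)^TX^\xi S^\xi$ acting on $y_j$. In terms of the divided differences $D^\pm=\beta^\pm(S^\pm-1)$,
\[
V=\begin{pmatrix}D^++D^-&\frac12(S^++S^-)&\frac12(D^+-D^-)\\[2pt]
\frac12(S^++S^-)&\frac14(S^++S^-)-\frac y2(S^+-S^-)&\frac14(S^+-S^-)\\[2pt]
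\frac12(D^+-D^-)&\frac14(S^+-S^-)&\frac12+\frac14(D^++D^-)\end{pmatrix}.
\]
Every entry preserves polynomials and does not raise the degree. Modulo lower powers of $y$, the matrix $Q_eV$ acts on $y^m$ as
\[
\begin{pmatrix}(-1)^m&(-1)^m(e+m)&0\\0&(-1)^m&0\\0&0&1\end{pmatrix}.
\]
Multiplying these matrices, we find that the coefficient of $g$ in $(L_k+2uy_{k+1})g$ is $\lambda_{k,M}+2uy_{k+1}$. All other terms have lower degree in $y_1,\dots,y_k$ and are at most linear in $y_{k+1}$.
\end{proof}

\begin{definition}
A linear functional $\Psi$ on $\C[y_1,\dots,y_d]$ is \emph{invariant} if $\Psi(1)=1$ and $\Psi(g\,L_kg')=\Psi(g'L_kg)$ for all $k$ and all polynomials $g,g'$. A measure with finite moments is invariant if its moment functional is. We use the same letter for both.
\end{definition}

\begin{proposition}\label{diff}
If all $e_j>1$ and $u,v\in\ii\R$, then $\omega_{\rm c}$ is invariant. Whenever $B_\bn$ is defined,
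\begin{equation}\label{eig}
L_kB_\bn=\lambda_{k,N_k}B_\bn,\qquad k=1,\dots,d.
\end{equation}
For generic parameters, $y_kB_\bn$ is a linear combination of the at most $3^{d-k+1}$ polynomials $B_{\bn'}$ with $N'_j=N_j$ for $j<k$ and $|N_j'-N_j|\le1$ for $j\ge k$.
\end{proposition}

\begin{proof}
The quotients of $K_e(1-y,y')$, $K_e(1-y,1-y')$ and $K_e(1-y,-1-y')$ by $K_e(y,y')$ are respectively
\[
\frac{e-y+y'}{e-1+y+y'},\qquad\frac{e+1-y-y'}{e-1+y+y'},\qquad\frac{e-y+y'}{e-2+y-y'}.
\]
Together with the symmetries of $K_e$, this shows that $A_e^{\xi\xi'}K_e$ is unchanged when $S^\xi$ is applied to $y$ and $S^{\xi'}$ to $y'$. Also $\beta^\xi(y)\cos\pi y$ is entire and fixed by $S^\xi$. Hence the product of the density \eqref{wc} with the coefficient of $S=S_1^{\xi_1}\cdots S_k^{\xi_k}$ in \eqref{L} is fixed by $S$.

In the corresponding term of $\int g\,L_kg'\,d\omega_{\rm c}$, move each $y_j$ with $j\le k$ to the line $\operatorname{Re}y_j=\xi_j/2$. No pole is crossed, because all $e_j>1$, and the exponential decay is uniform. The new contour is preserved by $S$, so the term is symmetric in $g$ and $g'$. This proves invariance.

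For the same parameters, $(L_d-\lambda_{d,|\bn|})B_\bn$ lies in $\cP_{|\bn|-1}$ by Lemma \ref{tri}. By invariance it is also orthogonal to that space, so it vanishes. These parameters are Zariski dense, so \eqref{eig} holds in general for $k=d$. For $k<d$, the first $k$ factors of \eqref{def} form a $k$-variate polynomial with $v=y_{k+1}$, and the remaining factors commute with $L_k$.

For the last statement, note that $y_k$ commutes with $L_j$ for $j<k$, which gives $N_j'=N_j$. For $j\ge k$, the product $y_kB_\bn$ has degree $N_j+1$ in $y_1,\dots,y_j$, so Lemma \ref{tri} and \eqref{eig} give $N'_j\le N_j+1$. Since $\int y_kB_\bn B_{\bn'}\,d\omega_{\rm c}$ is symmetric in $\bn,\bn'$, also $N_j\le N_j'+1$.
\end{proof}

\subsection{Orthogonality for general parameters}

\begin{proposition}\label{Phi}
If $E\notin-\N$, there is exactly one invariant functional $\Phi$. For $g\in\cP_{2M}$, the quantity $(E)_M\Phi(g)$ is a polynomial in the parameters, so that $\Phi$ is defined on $\cP_{2M}$ as soon as $(E)_M\ne0$. In that case every invariant functional agrees with $\Phi$ on $\cP_{2M}$, and
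\begin{equation}\label{OR}
\Phi(B_\bn B_{\bn'})=\delta_{\bn\bn'}H_\bn\qquad(|\bn|,|\bn'|\le M)
\end{equation}
whenever both polynomials are defined.
\end{proposition}

\begin{proof}
An invariant $\Psi$ satisfies $\Psi(L_kg)=\lambda_{k,0}\Psi(g)$, and therefore
\begin{equation}\label{mom}
(\lambda_{k,0}-\lambda_{k,m})\Psi(g)=\Psi\big((L_k-\lambda_{k,m})g\big),\qquad
\lambda_{k,0}-\lambda_{k,m}=\begin{cases}-m,&m\text{ even},\\2E_k+m-1,&m\text{ odd}.\end{cases}
\end{equation}
Take $k=d$ and let $g$ be a monomial of degree $m\geq 1$. By Lemma \ref{tri}, this determines the moments recursively, with the stated denominators. Define $\Phi$ by this recursion. It equals $\omega_{\rm c}$ when all $e_j>1$ and $u,v\in\ii\R$. Hence its invariance and \eqref{OR} hold as identities of rational functions.
\end{proof}

If all the $B_\bn$ are defined, a normalized functional that makes them orthogonal must be $\Phi$, since it vanishes on $B_\bn$ for $\bn\ne0$. Invariance is then the same as orthogonality. It has the advantage of making sense for all parameters.

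Two properties of \eqref{wc} extend to $\Phi$ in the same way. First, the restriction of $\Phi$ to polynomials not involving $y_k$ is the $(d-1)$-variate functional in which $e_{k-1}$ and $e_k$ are \emph{merged} into $e_{k-1}+e_k$. Second,
\begin{equation}\label{iter}
\Phi=\varphi\circ\Phi',
\end{equation}
where $\Phi'$ is the functional in $y_1,\dots,y_{d-1}$ with parameters $u,y_d,e_0,\dots,e_{d-1}$, and $\varphi$ is the functional in $y_d$ with parameters $u,v,E_{d-1},e_d$.

%---------------------------------------------------------------
\section{Truncation conditions and classification of the positive measures}

\subsection{Simplex grids}

Let $N\in\N$ and $\sigma=\pm1$, and impose the truncation condition
\begin{equation}\label{trunc}
v=(-1)^N\big(u+\sigma(E+N)\big).
\end{equation}
Put $t=\frac12+\sigma u$ and $t'=1-N-E-t$, so that the $d+3$ numbers
\begin{equation}\label{list}
t,\ e_0,\ \dots,\ e_d,\ t'
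\end{equation}
have sum $1-N$. For $\bm=(m_0,\dots,m_d)\in\N^{d+1}$ with sum $N$, write $M_k=m_0+\dots+m_{k-1}$ and define
\begin{equation}\label{grid}
y_k(\bm)=(-1)^{M_k}\big(u+\sigma(E_{k-1}+M_k)\big),\qquad
w(\bm)=\frac1{\kappa_N(t,E)}\prod_{k=0}^d\kappa_{m_k}(t+E_{k-1}+M_k,\,e_k),
\end{equation}
where
\[
\kappa_m(t,e)=\frac{(e)_{\ce m}}{\fl m!\,(t)_{\ce m}\,(t+e+\fl m)_{\ce m}}.
\]
Let $\omega_{N,\sigma}=\sum_\bm w(\bm)\,\delta_{y(\bm)}$.

\begin{definition}
For $N\ge1$, the list \eqref{list} is \emph{admissible} if it is real and one of the following holds:
\begin{itemize}
\item[(A1)] one entry is negative and all the others are positive;
\item[(A2)] $N=1$, one entry is positive and all the others are negative;
\item[(A3)] $N=2$ and all entries are negative.
\end{itemize}
\end{definition}

Orthogonality on a simplex grid is the case treated in \cite{LV,DD}. We include a short derivation, because we need the normalized weights and their signs.

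\begin{proposition}\label{fin}
Under \eqref{trunc}, the functional $\omega_{N,\sigma}$ is invariant whenever no denominator in \eqref{grid} vanishes. If \eqref{list} is admissible, it is a probability measure on $\binom{N+d}d$ distinct points. The $B_\bn$ with $|\bn|\le N$ are then an orthogonal basis of $L^2(\omega_{N,\sigma})$, with squared norms $H_\bn>0$.
\end{proposition}

\begin{proof}
For the first claim it is enough, by continuity, to show that $\Phi=\omega_{N,\sigma}$ for generic $u,e_0,\dots,e_d$. Changing the signs of $u$, $v$ and all the variables, we may assume $\sigma=1$.

Let first $d=1$ and $(e_0,e_1)=(e,f)$. Put $F_{m,m'}(y)=\Pi_m(u,y;e)\,\Pi_{m'}(y,v;f)$. By \eqref{shift} and \eqref{OR1},
\begin{equation}\label{bimom}
\Phi(F_{m,m'}\,g)=\frac{(e)_m(f)_{m'}}{(E)_{m+m'}}\,\Pi_{m+m'}\,\widetilde\Phi(g),
\end{equation}
where $\widetilde\Phi$ is the functional with parameters $(-1)^mu,(-1)^{m'}v,e+m,f+m'$. Condition \eqref{trunc} gives $\Pi_{N+1}=0$, so $\Phi$ vanishes on the multiples of $F_{N+1,0}$ and of $F_{0,N+1}$. The zeros of these two polynomials are $(-1)^j(u\pm(e+j))$ and $(-1)^j(v\pm(f+j))$, for $0\le j\le N$. Generically they are simple, and the common ones are the points $z_j=(-1)^j(u+e+j)$. Hence $\Phi$ is a combination of evaluations at $z_0,\dots,z_N$.

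The polynomial $F_{m,N-m}$ vanishes at all these points except $z_m$. The weight of $z_m$ is therefore $\Phi(F_{m,N-m})/F_{m,N-m}(z_m)$. By \eqref{bimom} and the evaluation
\begin{equation}\label{eval}
\Pi_m\big(u,(-1)^m(u+e+m);e\big)=\frac{4^m(e)_m}{\kappa_m(u+\frac12,e)},
\end{equation}
proved in the appendix, this equals $\kappa_m(t,e)\,\kappa_{N-m}(t+e+m,f)/\kappa_N(t,E)$, as required.

For $d>1$ use \eqref{iter}. At the point $y_d=y_d(\bm)$, the functional $\Phi'$ satisfies \eqref{trunc} with $M_d$ in place of $N$. The formula follows by induction, as the factors $\kappa_{M_d}(t,E_{d-1})$ cancel.

Now let \eqref{list} be admissible, and let $\Sigma$ be the sum of a nonempty proper sublist. In case (A1), $\Sigma>0$ or $\Sigma<1-N$. In case (A2), $\Sigma\ne0$. In case (A3), $-1<\Sigma<0$. So in all cases
\begin{equation}\label{subsum}
\Sigma+j\ne0\qquad(0\le j\le N-1).
\end{equation}
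Apart from factorials, every linear factor of \eqref{grid} is of this form. Write $\Sigma_k=t+E_{k-1}$.
\begin{itemize}
\item In case (A1), $\Sigma+j$ has the sign of $\Sigma$. The $k$-th factor of $w(\bm)$ thus has the sign of $(e_k\Sigma_k\Sigma_{k+1})^{\ce{m_k}}$. This is positive, since the sequence $\Sigma_k$ changes sign exactly at a negative $e_k$.
\item In case (A2), $\kappa_1(\Sigma_k,e_k)=e_k/(\Sigma_k\Sigma_{k+1})$ is negative for every $k$, by the same argument with all signs reversed.
\item In case (A3), $\kappa_2(\Sigma_k,e_k)>0$, while $\kappa_1(\Sigma_k,e_k)$ and $\kappa_1(\Sigma_k+1,e_k)$ are both negative.
\end{itemize}
In each case all the weights have the same sign. They sum to one, so they are positive.

By \eqref{subsum}, the $B_\bn$ with $|\bn|\le N$ are defined and $(E)_N\ne0$, so Proposition \ref{Phi} gives their orthogonality. By \eqref{subsum} and \eqref{eval}, $\Pi_N\neq0$ and $H_\bn\ne0$. We thus have $\binom{N+d}d$ independent functions on at most that many points, which proves the remaining claims.
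\end{proof}

\subsection{The singular truncation}

From now on $d\ge2$. The symbols $P_n,a_n,b_n,U_n,h_n,\tau_n$ refer to the variable $y_d$, with $(e,f)=(E_{d-1},e_d)$. Thus $P_n=B_{(0,\dots,0,n)}$. The next result extends the para-Bannai-Ito polynomials \cite{PVZ} and their decomposition \cite{Para} to several variables.

\begin{proposition}\label{para}
Let $E=-N$ with $N\ge1$, and assume $(E_{d-1})_{N+1}\ne0$ and $\Pi_N\ne0$.
\begin{enumerate}
\item An invariant functional exists if and only if $v=(-1)^Nu$. In that case the invariant functionals are the $\Phi_\vartheta$, $\vartheta\in\C$, where $\Phi_\vartheta$ is the limit of $\Phi$ as $s\to0$ along the line
\[
e_d\mapsto e_d+s,\qquad v\mapsto(-1)^N(u-\vartheta s),
\]
on which $\theta_{N+1}=\vartheta$.
\item Suppose that $v=(-1)^Nu$ and that \eqref{list} is admissible. Then
\begin{equation}\label{mix}
\Phi_\vartheta=\tfrac{1-\vartheta}2\,\omega_{N,1}+\tfrac{1+\vartheta}2\,\omega_{N,-1}.
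\end{equation}
For $-1<\vartheta<1$ this is a probability measure on $2\binom{N+d}d$ points. The limits of the $B_\bn$ with $N_{d-1}+\fl{n_d}\le N$ form an orthogonal basis, and their squared norms are the limits of the $H_\bn$.
\end{enumerate}
\end{proposition}

In the second part, \eqref{trunc} holds with both signs, and changing $\sigma$ only exchanges $t$ and $t'$. Admissibility implies the two standing assumptions: apply \eqref{subsum} to $E_{d-1}$ and to $e_d=-N-E_{d-1}$, and recall that $\Pi_N\neq 0$ was shown above.

\begin{proof}
The assumptions give $(e)_{N+1}(f)_{N+1}\neq0$, so $h_N\ne0$ and $a_N\ne0$. Let
\[
g=y_dP_N^2,\qquad r=(L_d-\lambda_{d,2N+1})g\in\cP_{2N}.
\]
Both depend continuously on the parameters near the given point. For nearby generic parameters we have $\Phi(g)=b_Nh_N$, and \eqref{mom} gives $\Phi(r)=2(E+N)b_Nh_N$. By \eqref{rec}, the value at the given point is
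\[
\Phi(r)=-2a_Nh_N\big(u-(-1)^Nv\big).
\]
An invariant $\Psi$ agrees with $\Phi$ on $\cP_{2N}$, and it satisfies $\Psi(r)=0$ by \eqref{mom}. So $v=(-1)^Nu$ is necessary.

Assume this condition. For a monomial of degree $m\ne0,2N+1$, equation \eqref{mom} with $k=d$ reduces its moment to moments of lower degree. Consider next a monomial of degree $2N+1$ whose degree in $y_1,\dots,y_{d-1}$ is $m\ge1$. Equation \eqref{mom} with $k=d-1$ lowers $m$ without raising the total degree, and its left coefficient is nonzero because $(E_{d-1})_{N+1}\neq0$.

Hence every moment of an invariant $\Psi$ is an affine function of $\Psi(g)$, with coefficients that are continuous in the parameters near the given point. Along the line, $\Phi(g)=b_Nh_N$ tends to a nonconstant affine function of $\vartheta$. It follows that $\Phi_\vartheta$ exists, is invariant and is affine in $\vartheta$, and that there is no other invariant functional. For $\vartheta=-\sigma$ the whole line satisfies \eqref{trunc}. In the admissible case this gives $\Phi_{-\sigma}=\omega_{N,\sigma}$, and \eqref{mix} follows.

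Let now $N_{d-1}+\fl{n_d}\le N$. The first $d-1$ factors of $B_\bn$ are defined, by \eqref{subsum}. In the last factor, the quantities \eqref{theta} are $(-1)^{N_{d-1}}\theta_{N_{d-1}+j}$. The limit of $B_\bn$ therefore exists and is obtained by putting $\theta_{N+1}=\vartheta$. Rewrite \eqref{H} as
\[
H_\bn=(E)_{N_{d-1}+\fl{n_d}}\,\fl{n_d}!\,(e+N_{d-1})_{\ce{n_d}}(f)_{\ce{n_d}}\prod_{j=1}^{|\bn|}(\theta_j^2-1)\prod_{k=1}^{d-1}\nu_{n_k}(E_{k-1}+N_{k-1},e_k).
\]
Here $|\bn|\le2N+1$, and in the limit $\theta_{2N+2-j}=-\theta_j\ne\pm1$ for $1\le j\le N$. So the limit of $H_\bn$ is nonzero when $\vartheta\ne\pm1$. There are $2\binom{N+d}d$ such indices $\bn$ and at most that many points, which completes the proof.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{main}
Let $d\ge2$ and $\varepsilon\in\{1,\ii\}$. Let $u,v,e_0,\dots,e_d$ be complex numbers, with the $e_k$ not all zero. Let $\omega$ be a probability measure on $(\varepsilon\R)^d$ which has finite moments and is not concentrated on a hyperplane. Then $\omega$ is invariant if and only if one of the following holds.
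\begin{itemize}
\item[(a)] $\varepsilon=\ii$, all $e_k>0$, $u,v\in\ii\R$, and $\omega=\omega_{\rm c}$.
\item[(b)] $\varepsilon=1$, condition \eqref{trunc} holds for some $N\ge1$ and $\sigma=\pm1$, the list \eqref{list} is admissible, and $\omega=\omega_{N,\sigma}$.
\item[(c)] $\varepsilon=1$, $E=-N$ and $v=(-1)^Nu$ for some $N\ge1$, the list \eqref{list} is admissible, and $\omega$ is given by \eqref{mix} with $-1<\vartheta<1$.
\end{itemize}
\end{theorem}

What makes the list so short is the following inequality, which has no counterpart in one variable. It is proved in the appendix.

\begin{lemma}\label{key}
Let $d=2$ and $M\ge1$. Suppose that the parameters are real, and that $(E)_M$, $\Pi_M$ and the three numbers $(e_k)_{\ce M}$ are nonzero. If $\Phi(g^2)\ge0$ for all real $g\in\cP_M$, then
\[
(E+M-1)\,e_2\,\tau_M(e_0,e_1)\ge0 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
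The listed measures are invariant by Propositions \ref{cont}--\ref{para}. Conversely, let $\omega$ be invariant. Put $J=-E$ if $E\in-\N$, and $J=\infty$ otherwise. By Proposition \ref{Phi}, $\omega=\Phi$ on $\cP_{2J}$. We use two standard facts.

First, if $\omega$ has the same moments as a finite combination of point evaluations, then it equals that combination. Indeed, it annihilates $|g|^2$ for every polynomial $g$ vanishing at those points.

Second, if $n\le J$ and $h_{n-1}\ne0$, then $P_0,\dots,P_n$ are the monic orthogonal polynomials for the distribution of $y_d$, so that
\begin{equation}\label{favard}
b_{n-1}\in\varepsilon\R,\qquad\varepsilon^2U_n\ge0 .
\end{equation}
When $\omega=\Phi_\vartheta$, this also holds for $n=J+1$, with $\theta_{J+1}=\vartheta$.

\medskip\noindent\emph{Step 1: $E\ne0$.}
For $1\le j\le k\le d$, the eigenfunctions of degree one in \eqref{eig} give
\[
(L_k-\lambda_{k,0})(y_j-u)=-2E_k(y_j-u)+2E_{j-1}(y_{k+1}-u)
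\]
for generic parameters, hence for all parameters. Applying $\omega$, we see that the vectors $(\omega(y_j-u))_{j=1}^{d+1}$ and $(E_{j-1})_{j=1}^{d+1}$ are linearly dependent. The second one is nonzero, so $\omega(y_j-u)=cE_{j-1}$ for some $c\in\C$.

If $E=0$, it follows that $v=u$ and that $\omega$ agrees on $\cP_1$ with the invariant functional $\frac{1+c}2\omega_{0,1}+\frac{1-c}2\omega_{0,-1}$. By \eqref{mom} they then agree everywhere. So $\omega$ is concentrated on two points, a contradiction.

\medskip\noindent\emph{Step 2: reality and signs of the parameters.}
Put $s_k=E_{k-1}/E$. By merging, \eqref{rec} and \eqref{OR}, the means and covariances are
\begin{equation}\label{cov}
\omega(y_k)=u+s_k(v-u),\qquad\omega(y_jy_k)-\omega(y_j)\omega(y_k)=\Pi_1\,s_j(1-s_k)\quad(j\le k).
\end{equation}
The covariance matrix is real and definite, with sign $\varepsilon^2$. Hence $\Pi_1\ne0$, and the numbers $0,s_1,\dots,s_d,1$ are distinct. For $j<k$ the ratios $r=s_j/s_k$ and $r'=(1-s_j)/(1-s_k)$ are real and different from $1$. Since $(r'-r)s_k=r'-1$, all the $s_k$ are real.

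The means now give $u,v\in\varepsilon\R$. As $\Pi_1=(u-v)^2-E^2$ is real, $E$ is real or imaginary. Suppose it is imaginary. Then $J=\infty$, and
\[
b_1=u-\frac{E}{E+1}(u+v)-(1-s_d)(u-v)\in\varepsilon\R
\]
forces $u+v=0$. But then $U_2=-E$ is not real. So $E$ and all the $e_k$ are real.

Put $\pi_k=e_k/E$. By \eqref{cov}, the variance of $\sum_{k=0}^dx_k(y_{k+1}-y_k)$ is $\Pi_1q(x)$, where
\[
q(x)+\Big(\sum\pi_kx_k\Big)^2=\sum\pi_kx_k^2 .
\]
The form $q$ is definite on $\R^{d+1}$ modulo constant vectors. By Sylvester's law of inertia, either $q$ is positive and all $\pi_k>0$, or $q$ is negative, one $\pi_k$ is positive and the others are negative. This leaves four patterns:
\begin{center}
\begin{tabular}{lll}
I&all $e_k>0$,&$\varepsilon^2\Pi_1>0$;\\
II&one $e_k<0$, the others positive, $E<0$,&$\varepsilon^2\Pi_1<0$;\\
III&all $e_k<0$,&$\varepsilon^2\Pi_1>0$;\\
IV&one $e_k>0$, the others negative, $E>0$,&$\varepsilon^2\Pi_1<0$.
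\end{tabular}
\end{center}
Each pattern is preserved by merging.

\medskip\noindent\emph{Step 3: the case $\varepsilon=\ii$.}
Here $\Pi_1<0$, so the pattern is I or III. In pattern I, $\omega$ has the moments of $\omega_{\rm c}$, and we are in case (a).

In pattern III, suppose first that $J\ge2$. Then $\theta_2$ is imaginary and $U_2=E(\theta_2^2-1)>0$, contrary to \eqref{favard}. If $J=1$, then $-1<E_{d-1}<0$, and Proposition \ref{para} gives $\omega=\Phi_\vartheta$. The condition $b_1\in\ii\R$ makes $\theta_2=\vartheta$ imaginary, and the same contradiction follows.

\medskip\noindent\emph{Step 4: the range of $E$ when $\varepsilon=1$.}
Let $N\geq1$ be the supremum of the integers $M\le J$ with $\Pi_M\neq0$. We claim that
\begin{equation}\label{range}
\text{II: }E<1-N;\qquad\text{III: }N=1,\text{ or }N=2\text{ and }E>-1;\qquad\text{IV: }N=1.
\end{equation}
We apply Lemma \ref{key}, for $M\le N$, to the distribution of $(y_{d-1},y_d)$. Its parameters are $(e_0',e_1',e_2')=(E_{d-2},e_{d-1},e_d)$. We also use the following consequence of the formula for $\tau_M$:
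\begin{equation}\label{tau}
\tau_M(x,x')<0\quad\text{if }xx'<0\text{ and }x+x'<2-M .
\end{equation}

In pattern II we have $E<0$ and argue by induction. Let $2\le M\le N$ and $E<2-M$. The negative $e_k'$ is less than $2-M$, so the lemma applies. Moreover $e_2'\tau_M(e_0',e_1')<0$. This is clear if $e_2'<0$, and otherwise it follows from \eqref{tau}. Thus $E+M-1\le0$, and equality is excluded because $M\le J$.

In pattern IV, $(E+1)e_2'(e_0'+e_1')<0$, so the lemma with $M=2$ excludes $N\ge2$.

In pattern III with $N\ge2$, the lemma with $M=2$ gives $E>-1$. All the $e_k'$ then lie in $(-1,0)$, and $(E+2)e_2'(e_0'+1)(e_1'+1)<0$. So the lemma with $M=3$ excludes $N\ge3$. This proves \eqref{range}.

\medskip\noindent\emph{Step 5: truncation and admissibility.}
By \eqref{range} and \eqref{tau}, the numbers $\tau_M=\tau_M(E_{d-1},e_d)$ with $M\le N$ are nonzero. They are positive in pattern I and negative in patterns II and IV. In pattern III, $\tau_1>0>\tau_2$. As $\theta_M^2\ne1$ for $M\le N$, \eqref{favard} gives $U_M>0$ for these $M$. Since $\theta_M\to0$, it follows that $N$ is finite in pattern I as well.

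If $N<J$, then $\Pi_{N+1}=0$, which is \eqref{trunc} for some $\sigma$. If $N=J$, the pattern is II, or III with $N=1$. In both cases $(E_{d-1})_{N+1}\ne0$, and Proposition \ref{para} gives $v=(-1)^Nu$. So \eqref{trunc} holds again. Under \eqref{trunc} we have $\theta_N^2-1=-4tt'/(t+t')^2$, so $U_N>0$ means
\[
\tau_N\,tt'<0,\qquad\text{where }t+t'=1-N-E .
\]
Combining this with \eqref{range} gives:
\begin{itemize}
\item in pattern I, $tt'<0$, and in pattern II, $t,t'>0$; both are (A1);
\item in pattern III with $N=1$, $tt'<0$, and in pattern IV, $t,t'<0$; both are (A2);
\item in pattern III with $N=2$, $t,t'<0$, which is (A3).
\end{itemize}

\medskip\noindent\emph{Step 6: identification of the measure.}
Suppose $N<J$. Then $\omega$ and $\omega_{N,\sigma}$ agree on $\cP_{2N+2}$. Let $I$ be the space of $g\in\cP_{N+1}$ that vanish on the grid. We have $\omega(|g|^2)=0$ for $g\in I$, so both measures annihilate the ideal generated by $I$. By Proposition \ref{fin}, $\cP_{N+1}=\cP_N+I$. Every polynomial is therefore congruent, modulo this ideal, to an element of $\cP_N$. Hence $\omega=\omega_{N,\sigma}$, which is case (b).

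Suppose $N=J$. Then $\omega=\Phi_\vartheta$, and $\vartheta$ is real because $b_N$ is. Also $\tau_{N+1}<0$, by \eqref{tau} in pattern II and because $\tau_2=E$ in pattern III. So $U_{N+1}\ge0$ gives $|\vartheta|\le1$. By \eqref{mix} we are in case (b) or (c).
\end{proof}

The two exclusions in the theorem remove only degenerate situations. If $E\ne0$, the covariance matrix \eqref{cov} has determinant $\Pi_1^d\,\pi_0\cdots\pi_d$. An invariant measure on a hyperplane is then a point mass, or else some $e_k$ vanishes and $y_k=y_{k+1}$ almost everywhere. If $E=0$ and the $e_k$ are not all zero, Step 1 shows that there are at most two atoms. If all the $e_k$ vanish, no $B_\bn$ of degree one is defined. In that case the coefficients of \eqref{L} with $\xi\ne0$ vanish at the $d+1$ points $(u,\dots,u,v,\dots,v)$, and any probability measure on these points is invariant.

%---------------------------------------------------------------
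\section{Conclusion}

We have found all the nondegenerate positive orthogonality measures of the Bannai-Ito polynomials of Tratnik type in two or more variables. The truncated polynomials of \cite[Definition 1]{LV} correspond to $d=2$ and $\sigma=-1$, and in their parameters the list \eqref{list} is
\[
2p_1-c-\tfrac12,\qquad c+\tfrac12,\qquad2p_2,\qquad2p_3+\tfrac12,\qquad\tfrac12-N-2(p_1+p_2+p_3).
\]
Theorem \ref{main} thus gives their exact positivity domain. It also settles the question raised in \cite{LV}. The mixture of conditions $i)$ and $ii)$ is possible: it is the case $\sigma=1$, the mirror image of the mixture of $i)$ and $iii)$. Condition $iv)$ gives the new family (c). No other truncation yields a positive measure that is not concentrated on a hyperplane.

Without positivity there is one more possibility. If all the $B_\bn$ are defined, the rank of the form $\Phi(gg')$ is the number of nonzero $H_\bn$. By \eqref{H}, it is finite exactly when \eqref{trunc} holds for some $N$ and $\sigma$, or when $e_2,\dots,e_d$ and one of $e_0,e_1$ lie in $-\N$. The second condition restricts the degrees to a box, much as for the Hahn polynomials on polyhedra of Iliev and Xu \cite{IX}. By Theorem \ref{main}, it does not by itself produce a nondegenerate positive measure.

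Two questions remain. Admissibility is symmetric in all $d+3$ entries of \eqref{list}, although $t$ and $t'$ enter the polynomials differently from the $e_k$. One would like to derive this symmetry from the higher rank Bannai-Ito algebra, and to realize the continuous family through recoupling for $\mathfrak{osp}(1|2)$. The $q\to-1$ limit of the Koornwinder polynomials, also proposed in \cite{LV}, is not addressed here.

%---------------------------------------------------------------
\appendix
\section{Appendix}

\begin{proof}[Proof of \eqref{eval}]
Put $t=u+\frac12$. The factor of $\Pi_m$ with $j=m-2l$, where $0\le l<\ce m$, is
\[
(2u+e+m)^2-(e+j-1)^2=4(t+l)(t+e+m-1-l).
\]
The factor with $j=m+1-2l$, where $1\le l\le\fl m$, is
\[
(e+m)^2-(e+j-1)^2=4l(e+m-l).
\]
The product of all of them is $4^m(t)_{\ce m}(t+e+\fl m)_{\ce m}\fl m!\,(e+\ce m)_{\fl m}$, as claimed.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
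Let $G$ be the Gram matrix of the monomials of $\cP_M$ with respect to $\Phi$. It is continuous in the parameters where $(E)_M\ne0$. By unitriangularity, $\det G=\prod_{|\bn|\le M}H_\bn$ as rational functions. For a fixed degree $m\le M$, the factors of $\prod_{|\bn|=m}H_\bn$ that involve $E_1$ are
\[
\prod_{n=0}^m\frac{(E_1+n)_{\ce{(m-n)}}}{(E_1+\fl n)_{\ce n}} .
\]
For $0\le j<m$, the factor $E_1+j$ occurs in the numerator when $\max(0,2j+1-m)\le n\le j$. It occurs in the denominator when $j+1\le n\le\min(m,2j+1)$. Both ranges contain $\min(j+1,m-j)$ values of $n$, so this product equals $1$. Apart from factorials, the remaining factors of $\det G$ divide $\Pi_M$, $(E)_M$ or one of the $(e_k)_{\ce M}$. Hence $\det G\ne0$.

So $G$ is positive definite, and it remains so when $e_0$ is changed slightly. For generic such changes all the $B_\bn$ are defined, and \eqref{H} and \eqref{hn} give
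\[
0<\frac{H_{(M,0)}}{H_{(M-1,1)}}=\frac{(E+M-1)\,\tau_M(e_0,e_1)}{(E_1+M-1)^2\,e_2}.
\]
The inequality follows by continuity.
\end{proof}

\end{document}
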